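\documentclass[11pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \emph{#2}\par\smallskip}

\begin{document}

\title[Non-planar minimal spheres by a one-dimensional max-min]{Laplace
eigenvalues and non-planar minimal spheres in ellipsoids by a one-dimensional
max-min}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Petrides: there is a family of embedded
non-planar minimal spheres in 3-dimensional ellipsoids whose coordinates are
first and second Laplace eigenfunctions, and which converges to a double round
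sphere. We minimize the energy of a profile curve, one coordinate of which must
vanish at a prescribed time, and then maximize over that time. The profile is
monotone, so the sphere is embedded, and Sturm's theorem identifies the
eigenvalues. No existence theory for extremal metrics and no numerical
computation is used.
\end{abstract}

\maketitle

Yau asked in 1987 \cite{yau} whether every minimal 2-sphere in an ellipsoid of
$\R^4$ is \emph{planar}, that is, contained in a hyperplane. Haslhofer and
Ketover \cite{hk} found an embedded non-planar one in long ellipsoids by min-max
and mean curvature flow, and Talipov \cite{talipov} recently found three. In
long ellipsoids of revolution, Bettiol and Piccione \cite{bp} obtained
arbitrarily many by global bifurcation.

Petrides \cite{pet} constructed such spheres together with spectral information.
For $p,q>0$, let $\Lambda=\mathrm{diag}(p,q,q,q)$ and
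$$\E_{p,q}=\{x\in\R^4 ;\ px_0^2+q(x_1^2+x_2^2+x_3^2)=1\}.$$
Let $\Sigma$ be a closed minimal surface in $\E_{p,q}$, with induced metric
$\xi$ and area $|\Sigma|$. Its mean curvature vector $H$ in $\R^4$ is parallel
to $\Lambda x$, and $|H|=\mathrm{tr}_{T\Sigma}\Lambda/|\Lambda x|>0$. Hence, with
the nonnegative Laplacian, the smooth metric
\begin{equation}\label{defg}
g_\Sigma=\frac{|H|}{|\Lambda x|}\,\xi
\qquad\text{satisfies}\qquad \Delta_{g_\Sigma}x=\Lambda x .
\end{equation}
Integrating against $x$ shows that $g_\Sigma$ has area $2|\Sigma|$. Dilating the
surface and the ellipsoid by $c$ multiplies $g_\Sigma$ by $c^2$.

For a metric $g$ on $\Sph^2$, let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be
its eigenvalues, and let $\bar\lambda_k$ be $\lambda_k$ times the area. We call a
smooth metric \emph{symmetric} if it reads $\rho(s)(ds^2+d\theta^2)$, with $\rho$
even, in Mercator coordinates $(s,\theta)\in\R\times\Sph^1$. Our purpose is to
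give a simpler proof of the main theorem of \cite{pet}.

\begin{theo}[Petrides]\label{theomain}
There are $t_\star\in(0,1)$ and, for every $t>t_\star$, an embedded non-planar
minimal sphere $S_t\subset\E_{p_t,q_t}$ with the following properties.
\begin{enumerate}
\item The metric $g_t=g_{S_t}$ has area $1$, and
$\lambda_1(g_t)=p_t<q_t=\lambda_2(g_t)$. Thus $x_0$ is a first eigenfunction and
$x_1,x_2,x_3$ are second eigenfunctions.
\item The metric $g_t$ maximizes $\bar\lambda_1+t\bar\lambda_2$ among symmetric
metrics.
\item The map $t\mapsto p_t$ is strictly decreasing and $t\mapsto q_t$ is strictly
increasing. The spheres $S_t$ are pairwise non-isometric, both for the induced
metrics and for the metrics $g_t$.
\item As $t\to+\infty$, we have $p_t\to0$ and $q_t\to16\pi$, and $S_t$ converges
as a varifold to the round sphere $\{x_0=0,\ 16\pi|x|^2=1\}$ with multiplicity
$2$.
\end{enumerate}
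\end{theo}

Item (2) is not in the statement of \cite[Theorem 0.1]{pet}, but it is the
meaning of the parameter $t$ there, so we prove it too. The proof in \cite{pet}
starts from the maximization over metrics. It needs an equivariant version of
the bubbling analysis of \cite{pet22}, expansions of two eigenvalues along a
degenerating family of metrics, numerical computations to exclude planar
maximizers, and a study of nodal sets for embeddedness.

We start instead from a problem on curves. For $\kappa,\ell>0$, let
$\A(\kappa,\ell)$ be the set of $\gamma=(u,v,w)\in H^1_{loc}([0,\infty),\R^3)$ such
that
$$\kappa^{-1}u^2+v^2+w^2=1,\qquad u(0)=0,\qquad w(\ell)=0,$$
and set
\begin{equation}\label{defE}
J(\gamma)=\int_0^\infty\big(|\gamma'|^2+v^2\big)\,ds,\qquad
m(\kappa,\ell)=\inf_{\A(\kappa,\ell)}J,\qquad
E(\kappa)=\sup_{\ell>0}m(\kappa,\ell).
\end{equation}
Up to a constant factor, $J$ is the Dirichlet energy on a half cylinder of
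\begin{equation}\label{defPhi}
\Phi(s,\theta)=\big(u(s),\,v(s)\cos\theta,\,v(s)\sin\theta,\,w(s)\big)
\in\E_{1/\kappa,1}.
\end{equation}

\begin{theo}\label{theosphere}
For every $\kappa\ge1$, the supremum $E(\kappa)$ is attained and $E(\kappa)<4$.
There is an embedded minimal sphere $\Sigma_\kappa\subset\E_{1/\kappa,1}$ of area
$2\pi E(\kappa)$, with $g_{\Sigma_\kappa}$ symmetric, such that
\begin{itemize}
\item either $\Sigma_\kappa=\E_{1/\kappa,1}\cap\{x_3=0\}$,
\item or $\Sigma_\kappa$ is non-planar and
$\lambda_1(g_{\Sigma_\kappa})=\kappa^{-1}<1=\lambda_2(g_{\Sigma_\kappa})$.
\end{itemize}
If the induced metrics of $\Sigma_\kappa$ and $\Sigma_{\kappa'}$ are isometric up
to a constant factor, then $E(\kappa)=E(\kappa')$.
\end{theo}

\begin{theo}\label{theoasymptotic}
The sphere $\Sigma_\kappa$ is non-planar as soon as $\sqrt\kappa\ge8/\pi$. As
$\kappa\to+\infty$, we have $E(\kappa)=4-O(\kappa^{-3})$, and $\Sigma_\kappa$
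converges as a varifold to $\{0\}\times\Sph^2$ with multiplicity $2$.
\end{theo}

Theorem \ref{theomain} then follows by maximizing $(\kappa^{-1}+t)E(\kappa)$, a
function of one real variable.

Several ideas are borrowed. The metric \eqref{defg}, the functional
$\bar\lambda_1+t\bar\lambda_2$, and its comparison with $16\pi t$ and $8\pi(1+t)$
are taken from \cite{pet}. Profile curves are also the setting of \cite{bp}.
Gluing one-signed solutions by optimizing the position of the zeros is Nehari's
method \cite{nehari}, and its max-min form appears in \cite{ov,sv} for forced
oscillators. Our uniqueness argument is the classical use of the convexity
inequality for gradients \cite[Theorem 7.8]{ll}; see \cite{ss,insz} for related
results on harmonic maps. We differentiate $m$ by Danskin's argument
\cite{danskin}. Bounding eigenvalues by the energy of a map goes back to Hersch
\cite{hersch}, and Karpukhin and Stern \cite{ks} obtained maximal metrics for one
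eigenvalue from a min-max on maps.

Apart from textbook facts on ordinary differential equations, eigenvalues and
surfaces, we use a single result, the removable singularity theorem of Sacks and
Uhlenbeck \cite[Theorem 3.6]{su}: \emph{a smooth harmonic map of finite energy
from a punctured disk to a closed Riemannian manifold extends smoothly to the
disk.}

In Section \ref{secpres} we state three properties of $m$ and deduce Theorem
\ref{theomain}. Section \ref{secsym} treats symmetric metrics and planar
ellipsoids. Theorems \ref{theosphere} and \ref{theoasymptotic} are proved in
Sections \ref{secsphere} and \ref{secasymptotic}.

\section{Presentation of the results and proof of Theorem \ref{theomain}}
\label{secpres}

\subsection{Three properties of the function $m$}

\begin{prop}\label{propm}
The function $m$ is differentiable on $(0,\infty)^2$. With respect to $\kappa$,
$m$ is nondecreasing and $m/\kappa$ is nonincreasing. If
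$\partial_\ell m=0$ at some point, then $0<\kappa\,\partial_\kappa m<m$ at that
point.
\end{prop}

\begin{prop}\label{propupper}
For every symmetric metric $g$ there is $\ell>0$ such that, for all $\kappa>0$,
$$\min\big(\kappa\bar\lambda_1(g),\bar\lambda_2(g)\big)\le4\pi\, m(\kappa,\ell).$$
\end{prop}

\begin{prop}\label{propplanar}
Let $2\pi P(\kappa)$ be the area of $\E_{1/\kappa,1}\cap\{x_3=0\}$. Then
$m(\kappa,\ell)\le P(\kappa)$ for all $\ell$, $P(1)=2$, and
$P(\kappa)\ge\frac\pi2\sqrt\kappa$. For $t>0$, $(\kappa^{-1}+t)P(\kappa)$ is a
smooth convex function of $\ln\kappa$.
\end{prop}

\subsection{Proof of Theorem \ref{theomain}}
For each $\kappa\ge1$, fix $\ell_\kappa$ with $m(\kappa,\ell_\kappa)=E(\kappa)$,
and set
$$q(\kappa)=4\pi E(\kappa),\qquad p(\kappa)=q(\kappa)/\kappa .$$

\step{1}{$q$ is strictly increasing, $p$ is strictly decreasing, and both are
continuous.}
Let $1\le\kappa<\kappa'$. Proposition \ref{propm}, applied at
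$(\kappa,\ell_\kappa)$ and at $(\kappa',\ell_{\kappa'})$, gives
$$E(\kappa')\ge m(\kappa',\ell_\kappa)>E(\kappa),\qquad
\frac{E(\kappa)}{\kappa}\ge\frac{m(\kappa,\ell_{\kappa'})}{\kappa}
>\frac{E(\kappa')}{\kappa'}.$$
Thus $1<E(\kappa')/E(\kappa)<\kappa'/\kappa$, which also gives continuity. Note
that $p(1)=q(1)\le8\pi$ by Proposition \ref{propplanar}.

\step{2}{Choice of $\kappa_t$ and $t_\star$.}
Let $t>0$. By Theorem \ref{theoasymptotic},
$$p(\kappa)+tq(\kappa)=16\pi t+16\pi\kappa^{-1}+O(\kappa^{-3})
\qquad\text{as }\kappa\to+\infty.$$
So $p+tq$ attains its maximum $M(t)$ over $[1,\infty)$ at some $\kappa_t$, and
$M(t)>16\pi t$. In particular,
\begin{equation}\label{gap}
M(t)>8\pi(1+t)
\end{equation}
for $t\ge1$. Since $M(t)\ge p(\kappa_1)+tq(\kappa_1)$, with equality at $t=1$,
there is $t_\star\in(0,1)$ such that \eqref{gap} holds for all $t>t_\star$. For
these $t$ we define
$$p_t=p(\kappa_t),\qquad q_t=q(\kappa_t),\qquad
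S_t=q_t^{-1/2}\,\Sigma_{\kappa_t}\subset\E_{p_t,q_t}.$$

\step{3}{$S_t$ is non-planar, and (1) and (2) hold.}
By \eqref{gap}, $\kappa_t>1$. Let $\ell=\ell_{\kappa_t}$. The function
$F(\kappa)=(\kappa^{-1}+t)\,m(\kappa,\ell)$ is at most $M(t)/4\pi$ on
$[1,\infty)$, with equality at $\kappa_t$. Hence $F'(\kappa_t)=0$, that is,
\begin{equation}\label{eqt}
(\kappa_t^{-1}+t)\,\partial_\kappa m(\kappa_t,\ell_{\kappa_t})
=\kappa_t^{-2}E(\kappa_t).
\end{equation}
Suppose that $\Sigma_{\kappa_t}$ is planar. Then $E(\kappa_t)=P(\kappa_t)$ by
Theorem \ref{theosphere}. So $G(\kappa)=(\kappa^{-1}+t)P(\kappa)$ satisfies
$G\ge F$ with equality at $\kappa_t$, and $G'(\kappa_t)=0$. By convexity in
$\ln\kappa$, the point $\kappa_t$ is a \emph{minimum} of $G$. This gives
$M(t)=4\pi G(\kappa_t)\le4\pi G(1)=8\pi(1+t)$, contradicting \eqref{gap}.

Thus $S_t$ is non-planar, and (1) follows from Theorem \ref{theosphere} by
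scaling. If $g$ is symmetric, Proposition \ref{propupper} with
$\kappa=\lambda_2(g)/\lambda_1(g)$ gives $\bar\lambda_2(g)\le q(\kappa)$ and
$\bar\lambda_1(g)\le p(\kappa)$. Hence
$\bar\lambda_1(g)+t\bar\lambda_2(g)\le M(t)=p_t+tq_t$, which is (2).

\step{4}{(3) and (4) hold.}
Let $t_\star<t<t'$. Adding $p_t+tq_t\ge p_{t'}+tq_{t'}$ and
$p_{t'}+t'q_{t'}\ge p_t+t'q_t$ gives $q_t\le q_{t'}$, so
$\kappa_t\le\kappa_{t'}$. The inequality is strict, because $\kappa_t$ determines
$t$ through \eqref{eqt}. Now (3) follows from Step 1, from (1), and from the last
assertion of Theorem \ref{theosphere}.

Finally, $M(t)>16\pi t$ and $p_t\le8\pi$ give $q_t>16\pi-8\pi/t$. Since $q$ is
increasing and $q<16\pi$, this forces $\kappa_t\to+\infty$. Then (4) follows from
Theorem \ref{theoasymptotic}. \qed

\section{Symmetric metrics and planar ellipsoids}\label{secsym}

\subsection{The first two eigenvalues of a symmetric metric}\label{subsecsturm}
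Let $g=\rho(s)(ds^2+d\theta^2)$ be symmetric. Separation of variables gives a
basis of eigenfunctions of the form $\varphi(s)\cos k\theta$ and
$\varphi(s)\sin k\theta$, where $k\ge0$ and
$-\varphi''+k^2\varphi=\mu\rho\varphi$. By Sturm's oscillation theorem, for each
$k$ the eigenvalues $\mu_{k,0}<\mu_{k,1}<\cdots$ of this equation are simple, and
the eigenfunction $\varphi_{k,j}$ has exactly $j$ zeros in $\R$. Moreover
$\mu_{0,0}=0$, $\mu_{k,0}$ increases with $k$, and each $\mu_{k,j}$ with $k\ge1$
counts twice in the spectrum of $g$. Therefore
\begin{equation}\label{eqspec}
\lambda_1=\min(\mu_{0,1},\mu_{1,0}),\qquad\lambda_2=\min(\mu_{0,2},\mu_{1,0}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{propupper}]
Since $\rho$ is even, the zeros of $\varphi_{0,2}$ are $\pm\ell$ for some
$\ell>0$. Let $\gamma\in\A(\kappa,\ell)$ with $J(\gamma)<\infty$. Extend $u$ to
$\R$ as an odd function, and $v,w$ as even functions. Then $u$, $v\cos\theta$ and
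$w$ are bounded and have finite Dirichlet energy, so they lie in $H^1(\Sph^2)$.
With integrals over $(0,\infty)$, we have
$$\int u'^2\ge\lambda_1\int\rho u^2,\qquad
\int(v'^2+v^2)\ge\mu_{1,0}\int\rho v^2,\qquad
\int w'^2\ge\mu_{0,2}\int\rho w^2 .$$
Indeed, $u$ has mean zero and $v\cos\theta$ belongs to the mode $k=1$. The
function $w$ vanishes on the boundary of the three nodal domains of
$\varphi_{0,2}$, each of which has first Dirichlet eigenvalue $\mu_{0,2}$. Adding
these inequalities and using \eqref{eqspec} and $\kappa^{-1}u^2+v^2+w^2=1$, we get
$J(\gamma)\ge\min(\kappa\lambda_1,\lambda_2)\int_0^\infty\rho$. The area of $g$ is
$4\pi\int_0^\infty\rho$.
\end{proof}

\subsection{The planar ellipsoid}

\begin{proof}[Proof of Proposition \ref{propplanar}]
Half of the planar ellipsoid is generated by the profile
$(\sqrt\kappa\,y,\sqrt{1-y^2},0)$, $0\le y<1$. If $dl$ is its arc length element,
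\begin{equation}\label{eqP}
P(\kappa)=2\int v\,dl=2\int_0^1\sqrt{\kappa(1-y^2)+y^2}\,dy .
\end{equation}
This gives $P(1)=2$ and $P(\kappa)\ge\frac\pi2\sqrt\kappa$. Parametrize the
profile by $s\in[0,\infty)$, with $ds=dl/v$. It then belongs to every
$\A(\kappa,\ell)$, and $J=2\int v^2ds=P(\kappa)$. Finally, sums, products and
square roots of log-convex functions are log-convex. So
$\sigma\mapsto(e^{-\sigma}+t)\sqrt{e^\sigma(1-y^2)+y^2}$ is convex for each $y$,
and we integrate in $y$.
\end{proof}

\section{Construction of the spheres and proof of Theorem \ref{theosphere}}
\label{secsphere}

\subsection{Minimizers for fixed $\ell$ and proof of Proposition \ref{propm}}
\label{subsecmin}
Fix $\kappa,\ell>0$.

\step{1}{Existence and equations.}
A minimizing sequence is bounded in $H^1_{loc}$, so a subsequence converges
locally uniformly and weakly in $H^1_{loc}$. The constraints pass to the limit,
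since none is imposed at infinity, and $J$ is lower semicontinuous. Taking
absolute values, we get a minimizer $\gamma$ with $u,v,w\ge0$. We call such a
minimizer \emph{nonnegative}.

The functional $J$ is the action of a particle on a smooth surface in a smooth
potential. Hence $\gamma$ is smooth on $[0,\ell]$ and on $[\ell,\infty)$, where
\begin{equation}\label{ode}
-u''=\kappa^{-1}Vu,\qquad -v''+v=Vv,\qquad -w''=Vw .
\end{equation}
Differentiating the constraint twice gives the multiplier:
\begin{equation}\label{defV}
V=\frac{\kappa^{-1}u'^2+v'^2+w'^2+v^2}{\kappa^{-2}u^2+v^2+w^2}\ge0 .
\end{equation}
The point $\gamma(0)$ is free to move along the circle $\{u=0\}$, so $\gamma'(0)$
is tangent to the surface and orthogonal to this circle. The same holds for the
jump of $\gamma'$ at $\ell$ and the ellipse $\{w=0\}$. In other words,
\begin{equation}\label{bc}
v'(0)=w'(0)=0,\qquad u'\text{ and }v'\text{ are continuous at }\ell .
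\end{equation}
By \eqref{ode} and the constraint, $v^2-|\gamma'|^2$ is constant on each of the
two intervals. Since it is integrable, there is $c\in\R$ such that
\begin{equation}\label{energy}
v^2-|\gamma'|^2=c\ \text{ on }[0,\ell),\qquad
v^2-|\gamma'|^2=0\ \text{ on }(\ell,\infty).
\end{equation}

\step{2}{For a nonnegative minimizer, each of $u$ and $v$ is either identically
zero or positive on $(0,\infty)$. If neither is identically zero, then $v>0$ and
$u'>0$ on $[0,\infty)$.}
By \eqref{bc}, $u$ and $v$ are nonnegative $C^1$ solutions of linear equations on
$[0,\infty)$. A zero of $u$ in $(0,\infty)$, or of $v$ in $[0,\infty)$, is a
double zero, and so the function vanishes identically. If neither does, then
$V>0$ and $u$ is strictly concave. As $u\ge0$ on a half line, $u'>0$.

\step{3}{The nonnegative minimizer is unique.}
Let $\gamma_1,\gamma_2$ be two of them. Define $\gamma\in\A(\kappa,\ell)$ by
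$f=\sqrt{(f_1^2+f_2^2)/2}$ for $f=u,v,w$. Almost everywhere, $f'=0$ on $\{f=0\}$
and
$$f'^2=\frac{f_1'^2+f_2'^2}{2}-\frac{(f_1f_2'-f_2f_1')^2}{4f^2}
\qquad\text{on }\{f>0\}.$$
Hence $\gamma$ is also a minimizer and the last term vanishes, so $f_1/f$ is
locally constant on $\{f>0\}$. By Step 2, $u_1=au$ and $v_1=bv$ for some constants
$a,b\ge0$. The constraints on $\gamma$ and $\gamma_1$ give
\begin{equation}\label{equniq}
\kappa^{-1}(b^2-a^2)u^2=b^2(1-w^2)-(1-w_1^2).
\end{equation}
If $u\equiv0$ or $v\equiv0$, we may choose $a=b$. Otherwise $u(\ell)u'(\ell)>0$,
and the right derivative of \eqref{equniq} at $\ell$ gives $a=b$. Evaluating
\eqref{equniq} at $\ell$ then gives $a=b=1$. Thus $\gamma_1=\gamma$, and likewise
$\gamma_2=\gamma$.

\step{4}{The function $m$ is differentiable and, if $\gamma$ is the nonnegative
minimizer,}
\begin{equation}\label{eqdm}
\kappa\,\partial_\kappa m=\int_0^\infty u'^2,\qquad\partial_\ell m=c .
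\end{equation}
Divide $u$ by $\sqrt\kappa$, rescale $[0,\ell]$ to $[0,1]$, and translate
$[\ell,\infty)$ to $[1,\infty)$. This identifies $\A(\kappa,\ell)$ with the fixed
set $\A(1,1)$, on which the functional becomes
\begin{equation}\label{eqfixed}
\frac\kappa\ell\int_0^1u'^2+\frac1\ell\int_0^1(v'^2+w'^2)+\ell\int_0^1v^2
+\kappa\int_1^\infty u'^2+\int_1^\infty(v'^2+w'^2+v^2).
\end{equation}
Write this as $\beta\cdot I(\gamma)$, where
$\beta=(\kappa/\ell,1/\ell,\ell,\kappa,1)$. Let
$(\kappa_n,\ell_n)\to(\kappa,\ell)$, with coefficients $\beta_n$ and nonnegative
minimizers $\gamma_n$. Since $\beta_n\cdot I(\gamma_n)\le\beta_n\cdot I(\gamma)$,
the sequence $I(\gamma_n)$ is bounded and $(\gamma_n)$ is a minimizing sequence
for $\beta\cdot I$. By Steps 1 and 3, $\gamma_n\to\gamma$ weakly in $H^1_{loc}$.
Each of the five integrals is lower semicontinuous, and
$\beta\cdot I(\gamma_n)\to\beta\cdot I(\gamma)$. So $I(\gamma_n)\to I(\gamma)$. The
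inequalities
$$(\beta_n-\beta)\cdot I(\gamma_n)\le m(\kappa_n,\ell_n)-m(\kappa,\ell)
\le(\beta_n-\beta)\cdot I(\gamma)$$
now show that $m$ is differentiable, with $dm=I(\gamma)\cdot d\beta$. In the
original variables this reads $\kappa\,\partial_\kappa m=\int_0^\infty u'^2$ and
$\ell\,\partial_\ell m=\int_0^\ell(v^2-|\gamma'|^2)$, which is \eqref{eqdm}.

\step{5}{End of the proof of Proposition \ref{propm}.}
The monotonicity of $m$ and of $m/\kappa$ is clear from \eqref{eqfixed}. Suppose
that $\partial_\ell m=0$. By \eqref{energy} and \eqref{eqdm}, $|\gamma'|=v$ on
both intervals. If $v\equiv0$, then $\gamma$ is constant with $u=v=w=0$, which is
impossible. So $v(0)>0$, and $u'(0)=v(0)$ by \eqref{bc}. With Step 2 we obtain
\begin{equation}\label{eqconf}
|\gamma'|=v>0,\qquad u'>0,\qquad u'(0)=v(0).
\end{equation}
In particular $0<\int_0^\infty u'^2<m$, and we conclude by \eqref{eqdm}. \qed

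\subsection{Proof of Theorem \ref{theosphere}}
Fix $\kappa\ge1$.

\step{1}{The supremum is attained and $E(\kappa)<4$.}
We use two competitors. The first is $(0,\sech(s-\ell),\tanh(s-\ell))$. The second
is $(\sqrt\kappa\sin\frac{\pi s}{2\ell},0,\cos\frac{\pi s}{2\ell})$ on $[0,\ell]$,
continued by a constant. They give
$$m(\kappa,\ell)\le2+2\tanh\ell<4,\qquad
m(\kappa,\ell)\le\frac{\kappa\pi^2}{4\ell}.$$
So $\limsup m(\kappa,\ell)\le2$ both as $\ell\to0$ and as $\ell\to\infty$. On the
other hand, Proposition \ref{propupper} for the round metric gives some $\ell$
with $m(\kappa,\ell)\ge2$. The continuous function $m(\kappa,\cdot)$ therefore
attains its maximum, which is less than $4$.

\step{2}{Gluing.}
Let $\ell$ be a maximum point and $\gamma$ the nonnegative minimizer. Then
\eqref{eqconf} holds. Together with \eqref{bc}, it gives
$|w'(\ell^-)|=|w'(\ell^+)|$. Since $w\ge0$ and $w(\ell)=0$, this means
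$w'(\ell^-)=-w'(\ell^+)$.

Replace $w$ by $-w$ on $[0,\ell]$, and then extend $\gamma$ to $\R$ with $u$ odd
and $v,w$ even. The new curve, still called $\gamma$, is $C^1$. It is therefore a
smooth solution of \eqref{ode}--\eqref{defV} on $\R$, and it satisfies
\eqref{eqconf}. A zero of $w$ other than $\pm\ell$ would be a double zero. So
either $w\equiv0$, or
\begin{equation}\label{eqsign}
w<0\ \text{ for }|s|<\ell,\qquad w>0\ \text{ for }|s|>\ell .
\end{equation}

\step{3}{The map \eqref{defPhi} extends to a minimal embedding of $\Sph^2$.}
With $\Lambda=\mathrm{diag}(\kappa^{-1},1,1,1)$, equations \eqref{ode} and
\eqref{eqconf} say that
$$-(\partial_s^2+\partial_\theta^2)\Phi=V\Lambda\Phi,\qquad
\Phi^*\xi=v^2(ds^2+d\theta^2).$$
Thus $\Phi$ is a conformal harmonic immersion of the cylinder into
$\E_{1/\kappa,1}$, with finite energy. By the theorem of Sacks and Uhlenbeck, it
extends smoothly to the two poles. In the chart $z=e^{-s+i\theta}$ we have
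$\Phi^*\xi=(e^sv)^2|dz|^2$, and $e^sv$ is nondecreasing because $|v'|\le v$. So
$\Phi$ is an immersion at $z=0$, and by symmetry at the other pole. It is
injective on $\Sph^2$, because $u$ is strictly increasing and $v>0$.

Hence $\Sigma_\kappa=\Phi(\Sph^2)$ is an embedded minimal sphere of area
$4\pi\int_0^\infty v^2=2\pi E(\kappa)$. By \eqref{defg},
$g_{\Sigma_\kappa}=V(ds^2+d\theta^2)$. This metric is symmetric and has area
$2|\Sigma_\kappa|$, so
\begin{equation}\label{eqmass}
\int_0^\infty V\,ds=E(\kappa).
\end{equation}

\step{4}{The alternative.}
If $w\equiv0$, then $\Phi$ embeds $\Sph^2$ into the 2-sphere
$\E_{1/\kappa,1}\cap\{x_3=0\}$, and so it is onto. Otherwise $v$, $u$ and $w$ have
exactly $0$, $1$ and $2$ zeros respectively. By Section \ref{subsecsturm},
$$\mu_{1,0}=1,\qquad\kappa^{-1}=\mu_{0,1}<\mu_{0,2}=1,$$
and \eqref{eqspec} gives $\lambda_1=\kappa^{-1}<1=\lambda_2$. The functions
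$1,u,v\cos\theta,v\sin\theta,w$ are nonzero and pairwise orthogonal in
$L^2(g_{\Sigma_\kappa})$. Hence $\Sigma_\kappa$ lies in no affine hyperplane.

\step{5}{The induced metric, up to a factor, determines $E(\kappa)$.}
The identity component of the isometry group of a sphere of revolution is
$SO(2)$ or $SO(3)$, so its circle subgroups are conjugate. If there is a
homothety between two of our spheres, there is therefore one that sends poles to
poles. Being conformal, it acts on $s$ by $s\mapsto\pm s+s_0$. The two functions
$v$ then agree up to this change of variable and a constant factor. By \eqref{ode}
and \eqref{eqmass}, $2E(\kappa)=\int_\R(1-v''/v)\,ds$, and this integral is
unchanged by both operations. \qed

\section{Proof of Theorem \ref{theoasymptotic}}\label{secasymptotic}

Let $\sqrt\kappa\ge8/\pi$. Then $P(\kappa)\ge4>E(\kappa)$, so $\Sigma_\kappa$ is
not the planar ellipsoid. It is therefore non-planar, and \eqref{eqsign} holds. We
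keep the notation $\gamma=(u,v,w)$, $V$, $\ell$ of the previous section.

\subsection{The height of the sphere}
Let $h=\lim_{s\to\infty}u(s)=\sup|u|$. As $s\to\infty$, we have $v\to0$ because
$v\in H^1(0,\infty)$, and then $\gamma'\to0$ by \eqref{eqconf}. Integrating the
equation for $u$ and using \eqref{eqmass}, we get
\begin{equation}\label{eqneck}
v(0)=u'(0)=\kappa^{-1}\int_0^\infty Vu\le\frac{4h}{\kappa}.
\end{equation}
Since $|v'|\le v\le1$, the equation for $v$ gives
$$(\sqrt v)''=\frac{1-V}{2}\sqrt v-\frac{v'^2}{4v^{3/2}}
\ge\frac{\sqrt v}{4}-\frac V2 .$$
Moreover $(\sqrt v)'(0)=0$ and $|(\sqrt v)'|\le\frac12\sqrt v\to0$ at infinity.
Hence $\int_0^\infty\sqrt v\le2\int_0^\infty V\le8$. On $[0,\infty)$ we have both
$u'\le v$ and, by concavity, $u'\le u'(0)=v(0)$. Therefore
$$h=\int_0^\infty u'\le\sqrt{v(0)}\int_0^\infty\sqrt v\le16\sqrt{h/\kappa}.$$
With \eqref{eqneck}, this yields
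\begin{equation}\label{eqheight}
h\le256\,\kappa^{-1},\qquad v(0)\le1024\,\kappa^{-2}.
\end{equation}

\subsection{The energy}
Take $\kappa$ so large that $h^2<\kappa$. Write $(v,w)=r(\cos\alpha,\sin\alpha)$,
with $|\alpha|<\frac\pi2$ and $r^2\ge1-h^2/\kappa$. Then
$$|\gamma'|^2+v^2\ge r^2(\alpha'^2+\cos^2\alpha)
\ge2\Big(1-\frac{h^2}{\kappa}\Big)\,|(\sin\alpha)'| .$$
By \eqref{eqsign}, $\sin\alpha$ goes from $-\sqrt{1-v(0)^2}$ at $s=0$ to $1$ at
infinity. Integrating and using \eqref{eqheight}, we get
$$4>E(\kappa)\ge2\Big(1-\frac{h^2}{\kappa}\Big)\Big(1+\sqrt{1-v(0)^2}\Big)
=4-O(\kappa^{-3}).$$

\subsection{Convergence as varifolds}
Let $\kappa\to+\infty$. By \eqref{eqheight}, $u$ and $u'$ tend to $0$ uniformly.
Since $w(\ell)=0$, the constraint and its derivative give $v(\ell)\to1$ and
$v'(\ell)\to0$. Then $w'(\ell)\to1$ by \eqref{eqconf} and \eqref{eqsign}.

On $\{v^2+w^2>0\}$, the system \eqref{ode}--\eqref{defV} depends smoothly on the
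parameter $\kappa^{-1}$, including at $\kappa^{-1}=0$. For that value, the solution
with the limiting initial data is $(0,\sech,\tanh)$. By continuous dependence,
$$\gamma(\ell+\cdot)\to(0,\sech,\tanh)\qquad\text{in }C^1_{loc}(\R).$$
Since $v(0)\to0$, it follows that $\ell\to+\infty$.

Fix $R>0$. For large $\kappa$, the bands $\{|s-\ell|\le R\}$ and
$\{|s+\ell|\le R\}$ of $\Sigma_\kappa$ are disjoint. Each converges in $C^1$ to the
zone $\{|x_3|\le\tanh R\}$ of $\{0\}\times\Sph^2$, whose area is $4\pi\tanh R$. As
$|\Sigma_\kappa|<8\pi$, the rest of $\Sigma_\kappa$ has area at most
$8\pi(1-\tanh R)+o(1)$. Letting $\kappa\to+\infty$ and then $R\to+\infty$ proves
that $\Sigma_\kappa$ converges as a varifold to $\{0\}\times\Sph^2$ with
multiplicity $2$. \qed

\end{document}
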